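\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\epsilon}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cW{{\mathcal W}}
\def\tO{\widetilde O}
\newcommand{\rmd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Average-case analysis of cocktail-shaker sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the numbers of passes and of comparisons made by cocktail-shaker sort on a random permutation, a research problem posed by Knuth. On average there are $\frac12n+\mu n^{1/3}+o(n^{1/3})$ passes and $\frac13n^2+\frac16n\log n+\frac12(\Lambda-1)n+o(n)$ comparisons, where $\mu$ and $\Lambda$ are expectations of functionals of Brownian motion with parabolic drift. Both expansions come from $L^p$ approximations with power-saving errors. The numbers of passes, comparisons and exchanges are jointly asymptotically normal, and no other choice of directions for the passes improves the leading terms.
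\end{abstract}

\maketitle

\section{Introduction}

The cost of sorting a random permutation is one of the oldest subjects in the analysis of algorithms. For most elementary methods, several terms of the mean are known. Bubble sort is a standard example. If each pass stops where the previous one made its last exchange, the mean numbers of passes and of comparisons are
\begin{equation}\label{bubble}
n-\sqrt{\pi n/2}+O(1)\qquad\text{and}\qquad \tfrac12\big(n^2-n\log n-(\gamma+\log2-1)n\big)+O(\sqrt n);
\end{equation}
see \cite[Section~5.2.2]{K98}. This analysis works because both quantities are simple functions of the inversion table, whose entries are independent. Limit laws for some versions of Shellsort have been obtained by Brownian approximation \cite{SW01}.

Cocktail-shaker sort is the variant of bubble sort in which the passes go alternately forward and backward. The inversion table no longer evolves in a simple way. Knuth \cite[Exercise~5.2.2--9]{K98} lists the analysis of its numbers of passes and comparisons as a research problem.

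Some information on the passes is available. Knuth \cite[Exercise~5.4.8--9]{K98} relates their number to the maximum of the profile $u_j$, which counts the entries that have to cross from the right of the $j$th gap to its left. Barnabei, Bonetti and Silimbani \cite{BBS12} describe the permutations sorted by one pass in each direction. The profile is the Motzkin path attached to the permutation in \cite{FZ90}. Maxima of weighted paths of this kind were studied by Louchard, Kenyon and Schott \cite{LKS97}, building on work such as that of Daniels and Skyrme \cite{DS85}. In those papers a Gaussian term and a correction of order $n^{1/3}$ appear. The area under the profile is half of Spearman's footrule, which is asymptotically normal by Diaconis and Graham \cite{DG77}.

We know of no earlier asymptotic expansion or limit law for the number of comparisons, and this is the main subject of the paper. The algorithm does not skip the finished parts in the interior of the array. As a result its cost is governed by a unimodal majorant of the profile, and not by the profile itself. The area between the two curves receives contributions from every scale between $n^{2/3}$ and $n$ around the middle of the array.

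We determine this area up to an error $n^{13/14+\delta}$ in every $L^p$. This gives the mean number of comparisons through the linear term, as in \eqref{bubble}. It also gives a central limit theorem with Wasserstein rate $O(n^{-1/2})$. The proof starts from an exact formula for the cost and a coupling of the profile with a non-stationary random walk. Near the middle of the array we embed this walk in Brownian motion. Away from the middle we compare it with homogeneous walks.

Section 2 defines the algorithm and states the results. Section 3 contains the exact formulas and the basic probability estimates, and Section 4 proves the main theorems. In Section 5 we treat other versions of the algorithm. The results we quote are collected in the appendix.

Logarithms are natural, $\|\cdot\|_p$ is the $L^p$-norm, and $\cW_1(Z,Z')$ is the infimum of $\E|Z-Z'|$ over all couplings. The letter $c$ denotes a constant that does not depend on $n$ and may vary between occurrences. We put $x_j=j/n$ and $h=\lfloor n/2\rfloor$.

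\section{Setting and main results}

\subsection{The algorithm}
Let $n\ge2$. The input $\pi=(\pi_1,\dots,\pi_n)$ is a uniformly random permutation of $\{1,\dots,n\}$. For $1\le j\le n-1$, \emph{gap} $j$ lies between places $j$ and $j+1$. To \emph{visit} a gap is to compare the two adjacent entries and to exchange them if they are out of order.

The algorithm keeps two bounds, initially $L=0$ and $R=n$.
\begin{itemize}
\item A \emph{forward pass} visits the gaps $L+1,\dots,R-1$ in increasing order, and then sets $R$ to the gap of its last exchange.
\item A \emph{backward pass} visits the gaps $L+1,\dots,R-1$ in decreasing order, and then sets $L$ to the gap of its last exchange.
\end{itemize}
The two kinds alternate, starting with a forward pass. The algorithm stops after a pass without exchanges, or when no gap lies strictly between $L$ and $R$.

Let $P_n$, $C_n$ and $X_n$ be the numbers of passes, comparisons and exchanges. Each exchange removes one inversion, so $X_n$ is the number of inversions of $\pi$. We also put
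\[
u_j=\#\{i>j:\pi_i\le j\},\qquad D_n=\sum_{i=1}^n|\pi_i-i|=2\sum_{j=1}^{n-1}u_j .
\]
Then $\E u_j=j(n-j)/n$ and $\E D_n=(n^2-1)/3$.

\subsection{The limiting functionals}
Let $W$ be a two-sided standard Brownian motion, and set
\[
Y(t)=W(t)-\frac{t^2}2,\qquad \widehat Y(t)=\min\Big\{\sup_{s\le t}Y(s),\ \sup_{s\ge t}Y(s)\Big\}.
\]
Thus $\widehat Y$ is the least unimodal majorant of $Y$. Define
\[
\cM=\sup_tY(t),\qquad \cA_T=\int_{-T}^T\big(\widehat Y(t)-Y(t)\big)\,\rmd t-\log T .
\]
The constant $\mu=\E\cM=0.99619\ldots$ is known in terms of Airy functions \cite{DS85,G89,JLM10}.

\subsection{Main results}

\begin{thm}\label{main}
As $T\to\infty$, $\cA_T$ converges in every $L^p$, $1\le p<\infty$, to a random variable $\cA$. For each $n$ there is a coupling of $\pi$ and $W$ such that, for all $p\ge1$ and $\delta>0$,
\begin{align}
\big\|P_n-2u_h-n^{1/3}\cM\big\|_p&\le c\,n^{1/6+\delta},\label{mainP}\\
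\big\|C_n-D_n-\tfrac16n\log n-\tfrac12(\cA-1)n\big\|_p&\le c\,n^{13/14+\delta},\label{mainC}
\end{align}
where $c=c(p,\delta)$. In particular, with $\Lambda=\E\cA$,
\begin{align*}
\E P_n&=\tfrac12n+\mu n^{1/3}+O(n^{1/6+\delta}),\\
\E C_n&=\tfrac13n^2+\tfrac16n\log n+\tfrac12(\Lambda-1)n+O(n^{13/14+\delta}).
\end{align*}
\end{thm}

\begin{thm}\label{clt}
The vector
\[
\Big(\frac{P_n-\E P_n}{n^{1/2}},\ \frac{C_n-\E C_n}{n^{3/2}},\ \frac{X_n-\E X_n}{n^{3/2}}\Big)
\]
converges in distribution, together with its covariance matrix, to the centered normal law with covariance matrix
\[
\Sigma=\begin{pmatrix}1/4&1/12&1/16\\ 1/12&2/45&1/30\\ 1/16&1/30&1/36\end{pmatrix}.
\]
The $\cW_1$-distance between the second coordinate and $N(0,2/45)$ is $O(n^{-1/2})$.
\end{thm}

\begin{rem}
Compared with \eqref{bubble}, alternation saves asymptotically one half of the passes and one third of the comparisons. The term of order $n\log n$ changes sign.
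\end{rem}

\begin{rem}
Let $G(t,y)=\P\big(\sup_{s\ge0}(W(s)+ts-s^2/2)>y\big)$. The increments of $Y$ on the two sides of $t$ are independent, so
\[
\Lambda=\lim_{T\to\infty}\Big(\int_{-T}^T\int_0^\infty G(t,y)G(-t,y)\,\rmd y\,\rmd t-\log T\Big).
\]
The crossing probability $G$ can be expressed through Airy functions \cite{G89}. We do not have a closed form for $\Lambda$, and we do not claim that the exponent $13/14$ is optimal.
\end{rem}

\section{Exact formulas and basic estimates}

\subsection{The cost as a function of the profile}
Extend every array by fixed points, so that $\pi_i=i$ for $i\notin\{1,\dots,n\}$. Put
\[
N(p,q)=\#\{i\in\Z: i>p,\ \pi_i\le q\},
\]
and note that $N(p,q)\ge\max\{q-p,0\}$. Gap $j$ is \emph{settled} if the first $j$ places hold the values $1,\dots,j$. A visit to a settled gap makes no exchange, and a settled gap stays settled. Hence a pass that skips only settled gaps has the same effect as a \emph{full} pass, which visits all gaps.

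\begin{prop}\label{passes}
After $f$ full forward and $b$ full backward passes, in any order, gap $j$ is unsettled if and only if $N(j+f-b,j)>b$. Here $N$ refers to the input.
\end{prop}

\begin{proof}
After a forward pass, the first $p$ places hold the former first $p+1$ entries without their maximum. So $N(p,q)$ is replaced by $\max\{N(p+1,q),q-p\}$. After a backward pass, the places beyond $p$ hold the former entries beyond $p-1$ without their minimum. So $N(p,q)$ is replaced by $\max\{N(p-1,q)-1,0\}$. Padding with fixed points does not alter a pass, so both rules hold for every $p\in\Z$. By induction, after all the passes $N(p,q)$ has become
\[
\max\{N(p+f-b,q)-b,\ q-p,\ 0\}.
\]
Now take $p=q=j$.
\end{proof}

Besides $u_j=N(j,j)$ for $0\le j\le n$, we need $w_j=N(j+1,j)$ for $0\le j<n$. The differences
\begin{equation}\label{ab}
\alpha_j=u_j-w_j=1_{\{\pi_{j+1}\le j\}},\qquad \beta_j=u_{j+1}-w_j=1_{\{\pi^{-1}(j+1)>j+1\}}
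\end{equation}
are indicators. Put $M=\max_ju_j$ and $M'=\max_jw_j$, so that $M-1\le M'\le M$. Finally, let
\[
H_j=\min\Big\{\max_{i\le j}w_i,\ \max_{k\ge j}u_k\Big\},\qquad F_j=H_j-u_j\qquad(1\le j\le n-1).
\]

\begin{prop}\label{exact}
The number of passes that make an exchange is $Q=M+M'$, and $P_n\in\{Q,Q+1\}$. Moreover,
\begin{equation}\label{Cexact}
C_n=D_n+2\sum_{j=1}^{n-1}F_j+n-1+e_Q-2M'-Q .
\end{equation}
Here $e_Q$ is the gap of the very last exchange, with $e_0=0$. If $Q\ge1$, then $e_Q$ is a maximizer of $u$ or of $w$.
\end{prop}

\begin{proof}
Suppose that $j$ is the largest unsettled gap before a full forward pass. The value $j+1$ then lies in one of the first $j$ places, and it is the largest of the first $j+1$ entries. The pass carries it to place $j+1$. Thus the last exchange occurs at gap $j$, and all gaps from $j$ on are settled afterwards. The mirror statement holds for backward passes. By induction, all unsettled gaps lie strictly between $L$ and $R$ at the start of each pass. Hence every pass acts as a full pass, and it makes an exchange unless the array is sorted.

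By Proposition~\ref{passes}, the set of unsettled gaps is $\{j:u_j>k\}$ after $2k$ passes and $\{j:w_j>k\}$ after $2k+1$ passes. Therefore $Q=\min\{2M,2M'+1\}=M+M'$. If $e_i$ is the gap of the last exchange in pass $i$, then
\[
e_{2k+1}=\max\{j:u_j>k\}\quad(0\le k<M),\qquad e_{2k+2}=\min\{j:w_j>k\}\quad(0\le k<M').
\]
In particular $e_Q$ is a maximizer of $u$ or of $w$ when $Q\ge1$.

Put $e_{-1}=n$ and $e_0=0$. For $0\le i\le Q$, pass $i+1$ visits the gaps strictly between $e_i$ and $e_{i-1}$. Of these two bounds, the one with odd index is the larger. Pass $Q+1$ is omitted if there are no such gaps. Hence
\[
C_n+Q+1=\sum_{i=0}^Q|e_i-e_{i-1}|.
\]
The term $i=0$ equals $n$. The terms with even $i\ge2$ add up to $S=\sum_{k<M'}(e_{2k+1}-e_{2k+2})$. The terms with odd $i$ add up to $\sum_{k<M}(e_{2k+1}-e_{2k})$, which equals $S+e_Q$ both when $M'=M$ and when $M'=M-1$. So $C_n=2S+n-1+e_Q-Q$.

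For $k<M'$ we have $H_j>k$ exactly when $e_{2k+2}\le j\le e_{2k+1}$. Also $H_j\le M'$ for all $j$. Thus $\sum_jH_j=S+M'$, and \eqref{Cexact} follows from $D_n=2\sum_ju_j$.
\end{proof}

\subsection{A walk with independent increments}
Fix $0<\eps<1/100$, put $\lambda=n^\eps$, and let $n$ be large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $Z=\tO(a_n)$ if $|Z|\le c\lambda^{r}a_n$ w.o.p., where the exponent $r$ is an absolute constant. All such bounds below are uniform in their indices, so polynomially many of them hold simultaneously.

The couplings we construct do not depend on $\eps$, and every moment of each of our random variables grows at most polynomially in $n$. Since $\eps$ is arbitrary, $Z=\tO(a_n)$ with $a_n\ge1$ therefore gives $\|Z\|_p=O(n^\delta a_n)$ for all $p$ and $\delta>0$.

We expose the indicators \eqref{ab} in the order $\alpha_0,\beta_0,\alpha_1,\beta_1,\dots$. Those preceding $\alpha_j$ are determined by $\pi_1,\dots,\pi_j$. Given these entries, $\pi_{j+1}$ is uniform among $n-j$ values, of which $u_j$ are at most $j$. The indicators preceding $\beta_j$ are determined by $\pi^{-1}(1),\dots,\pi^{-1}(j)$. Given these places, $\pi^{-1}(j+1)$ is uniform among $n-j$ places, of which $n-j-1-w_j$ exceed $j+1$. Hence, on an enlarged probability space, there are independent uniform variables $U_j,V_j$ on $[0,1]$ such that
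\[
\alpha_j=1_{\{U_j\le u_j/(n-j)\}},\qquad \beta_j=1_{\{V_j\le 1-(w_j+1)/(n-j)\}}.
\]
Define independent indicators and the corresponding walk by
\[
\bar\alpha_j=1_{\{U_j\le x_j\}},\qquad\bar\beta_j=1_{\{V_j\le1-x_j\}},\qquad
\bar u_0=0,\quad\bar w_j=\bar u_j-\bar\alpha_j,\quad\bar u_{j+1}=\bar w_j+\bar\beta_j .
\]
Finally, put
\[
\eta_j=\frac{2\lambda}{\sqrt{n-j}},\qquad \chi_j=1_{\{|U_j-x_j|\le\eta_j\}}+1_{\{|V_j-1+x_j|\le\eta_j\}} .
\]

\begin{prop}\label{couple}
The following statements hold w.o.p.
\begin{enumerate}
\item $|\alpha_j-\bar\alpha_j|+|\beta_j-\bar\beta_j|\le\chi_j$ for all $j$.
\item For any given deterministic weights $\rho_j\ge0$,
\[
\sum_j\rho_j\chi_j\le8\sum_j\rho_j\eta_j+\lambda\max_j\rho_j .
\]
\item For all $0\le i<k\le n$,
\[
\big|u_k-u_i-(k-i)(1-x_i-x_k)\big|\le35\lambda\sqrt{k-i}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The variable $u_j$ counts the values at most $j$ in a sample of size $n-j$. By Theorem~\ref{conc}, w.o.p.\ $|u_j/(n-j)-x_j|\le\lambda/\sqrt{n-j}$ for all $j<n$. Since $w_j+1\in\{u_j,u_j+1\}$, the thresholds defining $\alpha_j$ and $\beta_j$ are then within $\eta_j$ of $x_j$ and $1-x_j$. This proves (1).

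For (2) we may assume $\max_j\rho_j=1$. The sum $Z=\sum_j\rho_j\chi_j$ is a sum of independent variables with values in $[0,1]$, so $\E e^Z\le e^{(e-1)\E Z}$. Hence $\P(Z>2\E Z+\lambda)\le e^{-\lambda}$. It remains to note that $\E\chi_j\le4\eta_j$.

We have $\sum_{l=i}^{k-1}\eta_l\le4\lambda\sqrt{k-i}$. By (1) and (2), the increments $u_k-u_i$ and $\bar u_k-\bar u_i$ differ by at most $33\lambda\sqrt{k-i}$. By Theorem~\ref{conc}, the latter increment is w.o.p.\ within $\lambda\sqrt{k-i}$ of its mean
\begin{equation}\label{drift}
\sum_{l=i}^{k-1}(1-2x_l)=(k-i)(1-x_i-x_k)+\frac{k-i}n .
\end{equation}
This proves (3).
\end{proof}

Put
\[
d_j=|x_j-\tfrac12|,\qquad K_j=\big\lceil\lambda^3\min\{d_j^{-2},n^{2/3}\}\big\rceil,\qquad K_*=2\lambda^3n^{2/3}.
\]

\begin{prop}\label{local}
W.o.p., $u_k<u_j-1$ whenever $j\ge n/2$ and $k>j+K_j$, and whenever $j\le n/2$ and $k<j-K_j$. On this event all maximizers of $u$ and of $w$ lie within distance $K_*$ of $h$.
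\end{prop}

\begin{proof}
Let $s=|k-j|$. In both cases Proposition~\ref{couple}(3) gives
\[
u_k-u_j\le-\sqrt s\,\big(2d_j\sqrt s+s^{3/2}/n-35\lambda\big).
\]
Since $s>K_j$, either $d_j\sqrt s\ge\lambda^{3/2}$ or $s^{3/2}/n\ge\lambda^{9/2}$. So the right-hand side is less than $-1$. For such $j$ and $k<n$ we also get $w_k\le u_k<u_j-1\le w_j$. Taking $j=\lceil n/2\rceil$ and $j=h$ gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{clt}}

Let $m$ be any integer in $[n^{5/7},5n^{5/7}]$, and put $T=2mn^{-2/3}$. We call a gap $j$ \emph{central} if $h-m\le j<h+m$, and \emph{outer} otherwise. For large $n$ we have $K_*<m/2$.

\medskip
{\bf Step 1. The central gaps.}
Put
\[
Y_n(s)=\tfrac12n^{1/3}\,Y(2n^{-2/3}s).
\]
This is a two-sided Brownian motion of variance $|s|/2$, minus $s^2/n$. The next proof is the classical embedding argument, in which the random clock is compared with the variance and H\"older continuity controls the error. For this argument in an $L^p$ form for non-stationary sums, see \cite[Lemma~4.3]{LW23}.

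\begin{lem}\label{embed}
One can construct $W$, independently of the choice of $m$, so that uniformly for real $|s|\le n^{3/4}$,
\[
u_{h+\lfloor s\rfloor}-u_h=Y_n(s)+\tO\big(1+|s|^{1/4}+|s|n^{-1/2}\big).
\]
\end{lem}

\begin{proof}
In this range $\eta_j\le c\lambda n^{-1/2}$. By Proposition~\ref{couple}(1) and (2), replacing $u$ by $\bar u$ changes the left-hand side by $\tO(1+|s|n^{-1/2})$. By \eqref{drift}, the mean of $\bar u_{h+\lfloor s\rfloor}-\bar u_h$ is $-s^2/n+O(1)$.

The centered increments $\xi_l=\bar\beta_l-\bar\alpha_l-(1-2x_l)$ are independent and bounded by $2$. Their variances are $2x_l(1-x_l)=\frac12-2d_l^2$. By Theorem~\ref{sko}, on an enlarged space there are a Brownian motion $B_+$ and times $S_k=\tau_1+\dots+\tau_k$ such that
\[
\xi_h+\dots+\xi_{h+k-1}=B_+(S_k).
\]
The $\tau_i$ are independent and have uniformly bounded moments of every order. The Marcinkiewicz--Zygmund inequality gives $\|S_k-\E S_k\|_p\le c\sqrt k$ for each $p$. For $1\le k\le n^{3/4}$ we also have $|\E S_k-k/2|\le ck^3/n^2\le c\sqrt k$. By Markov's inequality,
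\[
S_k-k/2=\tO(\sqrt k).
\]

By Kolmogorov's criterion and scaling, the H\"older seminorm of exponent $\frac12-\eps$ of $B_+$ on $[0,n]$ has $L^p$-norm at most $c\lambda$ for each $p$. Hence, w.o.p.,
\[
|B_+(t)-B_+(t')|\le\lambda^2\big(1+|t-t'|^{1/2}\big)\qquad(0\le t,t'\le n).
\]
It follows that $B_+(S_{\lfloor s\rfloor})-B_+(s/2)=\tO(1+s^{1/4})$ for $0\le s\le n^{3/4}$.

The same construction for $-\xi_{h-1},-\xi_{h-2},\dots$ gives an independent Brownian motion $B_-$. Define $W$ by $\frac12n^{1/3}W(\pm2n^{-2/3}s)=B_\pm(s/2)$ for $s\ge0$. The lemma follows.
\end{proof}

\begin{lem}\label{centre}
In this coupling,
\begin{align}
M&=u_h+\tfrac12n^{1/3}\cM+\tO(n^{1/6}),\label{Mexp}\\
\sum_{j\ \mathrm{central}}F_j&=\frac n4\,(\cA_T+\log T)+\tO(n^{13/14}).\label{Fcentre}
\end{align}
\end{lem}

\begin{proof}
The variable $\sup_t|W(t)|/(1+|t|)$ has Gaussian tails, so w.o.p.\ it is at most $\lambda$. On this event $Y(t)<0$ for $|t|\ge4\lambda$. Thus $Y_n$ attains its maximum in $[-K_*,K_*]$. By Proposition~\ref{local}, so does $k\mapsto u_{h+k}$. On this interval the error in Lemma~\ref{embed} is $\tO(n^{1/6})$, which proves \eqref{Mexp}.

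Since $T\ge2n^{1/21}$, on the same event $Y(t)<\min\{Y(-T),Y(T)\}$ for all $|t|\ge2T$. So for $|s|\le m$, the two suprema defining the unimodal majorant $\widehat Y_n(s)$ may be restricted to $[-2m,2m]$.

For central $j$, replacing $w$ by $u$ in the definition of $H_j$ changes it by at most $1$. After this replacement, both maxima may be restricted to indices within $2m$ of $h$. This follows from Proposition~\ref{local} at $h\pm m$, because $K_{h\pm m}<m$.

On $[-2m,2m]$ the error in Lemma~\ref{embed} is $\tO(n^{3/14})$. Therefore
\[
F_{h+\lfloor s\rfloor}=\widehat Y_n(s)-Y_n(s)+\tO(n^{3/14})\qquad(-m\le s<m).
\]
Integrating over $s$ and substituting $t=2n^{-2/3}s$ gives \eqref{Fcentre}.
\end{proof}

{\bf Step 2. The outer gaps.}

\begin{lem}\label{outer}
We have
\[
\sum_{j\ \mathrm{outer}}F_j=\frac{n\log n}{12}-\frac n4\log T-\frac n2+\tO(n^{13/14}).
\]
\end{lem}

\begin{proof}
1. We first localize $F_j$, working on the event of Proposition~\ref{local}. If $j\ge h+m$, then $j$ lies to the right of all maximizers of $u$ and $w$. So $\max_{i\le j}w_i=M'\ge M-1\ge\max_{k\ge j}u_k$. If $j<h-m$, then $\max_{k\ge j}u_k=M\ge\max_{i\le j}w_i$. Using Proposition~\ref{local} once more, we obtain
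\begin{equation}\label{Floc}
F_j=\begin{cases}
\displaystyle\max_{j\le k\le j+K_j}(u_k-u_j),&j\ge h+m,\\[2mm]
\displaystyle-\alpha_j+\max_{j-K_j\le i\le j}(w_i-w_j),&j<h-m,
\end{cases}
\end{equation}
where indices outside $[0,n]$ are omitted. Define $\bar F_j$ by the same formulas, with $\bar u,\bar w,\bar\alpha$ in place of $u,w,\alpha$.

The right-hand side of \eqref{Floc} depends only on the indicators $\alpha_l,\beta_l$ with $|l-j|\le K_j$. Changing one of them changes it by at most $1$. Let $\rho_l$ be the number of outer $j$ with $|l-j|\le K_j$. For outer $j$ we have
\[
K_j\le2\lambda^3d_j^{-2}\le c\lambda^3n^{4/7}\le\tfrac12|j-n/2| .
\]
Consequently
\begin{equation}\label{rho}
\rho_l\le c\lambda^3d_l^{-2}\,1_{\{|l-n/2|\ge m/3\}} .
\end{equation}

2. Next we replace the sum by the mean of $\sum\bar F_j$. Splitting the range at $l=3n/4$, we get from \eqref{rho}
\[
\sum_l\rho_l\eta_l\le c\lambda^4\big(n^{3/2}/m+n^{1/2}\big),\qquad \max_l\rho_l\le c\lambda^3n^{4/7}.
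\]
Hence Proposition~\ref{couple}(1) and (2) give, w.o.p.,
\[
\sum_{j\ \mathrm{outer}}|F_j-\bar F_j|\le\sum_l\rho_l\chi_l=\tO(n^{11/14}).
\]
Changing the pair $(U_l,V_l)$ changes $\sum\bar F_j$ by at most $2\rho_l$. By \eqref{rho}, $\sum_l\rho_l^2\le c\lambda^6n^4/m^3\le c\lambda^6n^{13/7}$. So Theorem~\ref{conc} gives
\[
\sum_{j\ \mathrm{outer}}(\bar F_j-\E\bar F_j)=\tO(n^{13/14}).
\]

3. We now compute $\E\bar F_j$. There are $O(\lambda^3)$ outer gaps $j$ within distance $K_j$ of an end of the array. Together they contribute $O(\lambda^6)$, so we ignore them.

For any other outer $j$, put $x=x_j$, and replace $x_l$ by $x$ in the definitions of $\bar\alpha_l$ and $\bar\beta_l$ for $|l-j|\le K_j$. The expected number of indicators that change is at most $cK_j^2/n$. The total effect on the means is therefore at most
\[
\frac cn\sum_{j\ \mathrm{outer}}K_j^2\le c\lambda^6\frac{n^3}{m^3}\le c\lambda^6n^{6/7}.
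\]

After the replacement, the maximum in \eqref{Floc} is that of a homogeneous walk over $K_j$ steps. For $j\ge h+m$ its steps are $\bar\beta_l-\bar\alpha_l$. They equal $1$ with probability $(1-x)^2$ and $-1$ with probability $x^2$. For $j<h-m$ its steps are $\bar\alpha_l-\bar\beta_{l-1}$, and the two probabilities are interchanged.

In both cases the drift is $-2d_j$. By Theorem~\ref{conc}, the walk is positive at time $k$ with probability at most $e^{-2d_j^2k}$. Allowing infinitely many steps thus raises the mean of the maximum by at most $\sum_{k>K_j}ke^{-2d_j^2k}$. This is $O(n^{-1})$, since $d_j^2K_j\ge\lambda^3$.

A walk with steps in $\{-1,0,1\}$ and probabilities $q_+<q_-$ of going up and down reaches level $k$ with probability $(q_+/q_-)^k$. Its maximum therefore has mean $q_+/(q_--q_+)$. With $\varphi(x)=x^2/(1-2x)$, we conclude that
\[
\sum_{j\ \mathrm{outer}}\E\bar F_j=\sum_{j<h-m}\big(\varphi(x_j)-x_j\big)+\sum_{j\ge h+m}\varphi(1-x_j)+O(\lambda^6n^{6/7}).
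\]

4. It remains to evaluate these sums. The function $\varphi$ is increasing, and it is $O(n/m)$ at the points that occur. So each of the two sums of $\varphi$ equals
\[
n\int_0^{1/2-m/n}\varphi(x)\,\rmd x+O(n/m)=\frac n8\Big(\log\frac n{2m}-\frac32\Big)+O(m).
\]
Also $\sum_{j<h-m}x_j=n/8+O(m)$ and $n/(2m)=n^{1/3}/T$. The total is
\[
\frac n4\Big(\frac13\log n-\log T-\frac32\Big)-\frac n8+O(m),
\]
which proves the lemma.
\end{proof}

{\bf Step 3. Matching the two regions.}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{exact}, $P_n=2M+O(1)$. So \eqref{mainP} follows from \eqref{Mexp}.

Put
\[
Z_n=\frac4n\sum_{j=1}^{n-1}F_j-\frac13\log n+2 .
\]
By Lemmas \ref{centre} and \ref{outer}, for all $p\ge1$ and $\delta>0$,
\begin{equation}\label{ZA}
\|Z_n-\cA_T\|_p\le c\,n^{-1/14+\delta},
\end{equation}
uniformly for $T=2mn^{-2/3}$ with $m$ as above. The function $T\mapsto\cA_T+\log T$ is nondecreasing, and $\log T$ changes by $O(1/m)$ between consecutive values of $m$. Hence \eqref{ZA} holds for all real $T\in[3n^{1/21},9n^{1/21}]$.

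The variable $Z_n$ does not depend on $T$, and the law of $W$ does not depend on $n$. Given a large $T$ and $T'\in[T,2T]$, choose $n$ with $3n^{1/21}\le T\le4n^{1/21}$. Applying \eqref{ZA} to $T$ and to $T'$ gives
\[
\|\cA_T-\cA_{T'}\|_p\le c\,T^{-3/2+21\delta}.
\]
Take $\delta<1/14$ and sum over dyadic scales. We see that $\cA_T$ converges in $L^p$ to a limit $\cA$, with $\|\cA_T-\cA\|_p\le cT^{-3/2+21\delta}$. Combining this with \eqref{ZA}, we obtain
\begin{equation}\label{ZA2}
\|Z_n-\cA\|_p\le c\,n^{-1/14+\delta}.
\end{equation}

By Propositions \ref{couple}(3) and \ref{local}, $M=n/4+\tO(n^{1/2})$ and $e_Q=n/2+\tO(n^{2/3})$. Thus \eqref{Cexact} becomes
\[
C_n=D_n+2\sum_jF_j+\frac n2+\tO(n^{2/3})=D_n+\frac{n\log n}6+\frac{Z_n-1}2\,n+\tO(n^{2/3}).
\]
Now \eqref{mainC} follows from \eqref{ZA2}. Taking expectations gives the two expansions of the means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
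Let $\Delta_n=\sum_i(\pi_i-i)^2$. We use the classical formulas
\[
\Var X_n=\frac{n(n-1)(2n+5)}{72},\qquad \Var\frac{\Delta_n}n=\frac{(n-1)(n+1)^2}{36},
\]
and the fact that $X_n$ and $\Delta_n$ have correlation $2(n+1)/\sqrt{2n(2n+5)}$ \cite{D44}. They give $\Var(X_n-\Delta_n/n)=(n-1)(n-2)/72$. Together with Theorem~\ref{main}, this shows that the vector in Theorem~\ref{clt} differs from the centered version of
\[
\zeta_n=n^{-1/2}\big(2u_h,\ D_n/n,\ \Delta_n/n^2\big)
\]
by $O(n^{-1/6})$ in $L^2$. In the second coordinate the difference is $O(n^{-1/2})$.

Let $\kappa(s,t)=\min\{s,t\}-st$. By the variance formula in Theorem~\ref{comb} and polarization, for indices in $[0,n]$,
\[
\Cov\big(N(p,q),N(p',q')\big)=\frac{n^2}{n-1}\,\kappa(x_p,x_{p'})\,\kappa(x_q,x_{q'}).
\]
We have $u_h=N(h,h)$ and $D_n=2\sum_jN(j,j)$. Moreover, $\Delta_n$ differs by a constant from $2\sum_{p=0}^{n-1}\sum_{q=1}^nN(p,q)$. Since $\kappa$ is Lipschitz, the covariance matrix of $\zeta_n$ is $\Sigma+O(1/n)$, where, with all integrals over $[0,1]$,
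\begin{gather*}
\Sigma_{11}=4\kappa(\tfrac12,\tfrac12)^2,\qquad
\Sigma_{12}=4\int\kappa(s,\tfrac12)^2\,\rmd s,\qquad
\Sigma_{13}=4\Big(\int\kappa(s,\tfrac12)\,\rmd s\Big)^2,\\
\Sigma_{22}=4\iint\kappa^2,\qquad
\Sigma_{23}=4\int\Big(\int\kappa(s,t)\,\rmd t\Big)^2\rmd s,\qquad
\Sigma_{33}=4\Big(\iint\kappa\Big)^2 .
\end{gather*}
These are the entries stated in the theorem. The leading principal minors are $1/4$, $1/240$ and $1/86400$, so $\Sigma$ is positive definite.

Any fixed nonzero linear combination of the coordinates of $\sqrt n\,\zeta_n$ has the form $\sum_ia(i,\pi_i)$ with a uniformly bounded array $a$, and its variance is of order $n$. By Theorem~\ref{comb}, after standardization it is within $O(n^{-1/2})$ of $N(0,1)$ in $\cW_1$. The Cram\'er--Wold device gives the joint convergence. The second coordinate on its own gives the stated rate.
\end{proof}

\section{Applications}

\subsection{Bounds that move by one place}
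A simpler version of the algorithm does not record the last exchange. It moves the relevant bound by one place after each pass, so that pass $i$ makes $n-i$ comparisons. The stopping rule is unchanged. Let $C_n'$ be its number of comparisons.

\begin{thm}
For every $\delta>0$,
\[
\E C'_n=\tfrac38n^2+\tfrac12\mu n^{4/3}+O(n^{7/6+\delta}),
\]
and $(C_n'-\E C_n')/n^{3/2}$ converges in distribution to $N(0,1/16)$.
\end{thm}

\begin{proof}
This version also skips only settled gaps, so exactly $Q$ of its passes make an exchange. Write $Q=n/2+Z$. Then
\[
C_n'=\sum_{i=1}^{Q+1}(n-i)=\tfrac38n^2+\tfrac12nZ-\tfrac12Z^2+O(n).
\]
We have $|Q-P_n|\le1$. By Theorems \ref{main} and \ref{clt}, $\E Z=\mu n^{1/3}+O(n^{1/6+\delta})$ and $\E Z^2=O(n)$. Also $(Z-\E Z)/\sqrt n$ converges to $N(0,1/4)$. Both assertions follow.
\end{proof}

\subsection{Arbitrary directions}
A \emph{sweep algorithm} makes passes until the array is sorted. Each pass visits, in increasing or in decreasing order, a set of gaps that contains all gaps unsettled at its start. The directions and the sets may depend on the whole input. Bubble sort and both versions of cocktail-shaker sort are examples. The next result shows that the leading terms in Theorem~\ref{main} are the best possible in this class.

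\begin{thm}
W.o.p., every sweep algorithm makes at least $\frac12n-c\sqrt n\log n$ passes and at least $\frac13n^2-cn^{3/2}\log n$ comparisons on $\pi$.
\end{thm}

\begin{proof}
Put $\ell=\sqrt n\log n$. By Theorem~\ref{conc}, w.o.p.\ $|N(p,q)-q(n-p)/n|\le\ell$ for all $0\le p,q\le n$. Suppose that $f$ forward and $b$ backward passes have been made, where $i=f+b<n/2-2\ell$. For an integer $j$, let $p=j+f-b$ and
\[
g(j)=\frac{j(n-p)}n-b=\frac{p(n-j)}n-f .
\]
If $g(j)>\ell$, then $j(n-p)>0$ and $p(n-j)>0$. Since $|p-j|<n$, this forces $0<j,p<n$. Hence $N(p,j)>b$, and gap $j$ is unsettled by Proposition~\ref{passes}.

Completing the square gives
\[
4n\,g(j)=n^2-2ni+(f-b)^2-(2j-n+f-b)^2 .
\]
So at least $\sqrt{n(n-2i-4\ell)}-1$ gaps are unsettled after $i$ passes, whatever their directions were. This proves the bound on the number of passes. The next pass has to visit all of these gaps. Summing over $i$ and comparing with an integral, we find at least $\frac13\sqrt n\,(n-4\ell)^{3/2}-n$ comparisons.
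\end{proof}

\appendix
\section{}

\begin{thm}[Skorokhod embedding \cite{HH80}]\label{sko}
Let $\xi_1,\dots,\xi_r$ be independent and centered, with $|\xi_i|\le2$. There are a standard Brownian motion $B$ and independent nonnegative variables $\tau_1,\dots,\tau_r$ such that $(B(\tau_1+\dots+\tau_k))_{k\le r}$ has the law of $(\xi_1+\dots+\xi_k)_{k\le r}$. Moreover, $\E\tau_i=\E\xi_i^2$ and $\E\tau_i^p\le c_p$ for all $p\ge1$, where $c_p$ depends only on $p$.
\end{thm}

\begin{thm}[Hoeffding \cite{H63}, McDiarmid \cite{M89}]\label{conc}
Let $Z$ be a function of independent random variables that changes by at most $c_i$ when the $i$th variable is changed. Then, for $t\ge0$,
\[
\P(Z-\E Z\ge t)\le\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
\]
If $Z$ is the number of marked items in a sample of size $r$ drawn without replacement, then $\P(|Z-\E Z|\ge t)\le2e^{-2t^2/r}$.
\end{thm}

\begin{thm}[Hoeffding \cite{H51}, Goldstein \cite{G07}]\label{comb}
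Let $n\ge3$ and $Z=\sum_ia(i,\pi_i)$, where $\pi$ is a uniform permutation. Let $\tilde a$ be obtained from the real array $a$ by subtracting its row and column averages and adding its overall average. Then $\sigma^2=\Var Z=(n-1)^{-1}\sum_{i,k}\tilde a(i,k)^2$. If $\sigma>0$, then, with an absolute constant $c$,
\[
\cW_1\Big(\frac{Z-\E Z}\sigma,\ N(0,1)\Big)\le\frac c{n\sigma^3}\sum_{i,k}|\tilde a(i,k)|^3 .
\]
\end{thm}

\end{document}
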